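\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{On the maximum deviation in random irregular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a $d$-regular graph on $n$ vertices. In its irregular random subgraph, each of the degrees $0,\dots,d$ is expected to occur $\mu=n/(d+1)$ times. Fox, Luo and Pham proved that all these counts are $(1+o(1))\mu$ with high probability if $d=o(n/(\log n)^{12})$. Hou, Hu and Wang extended this to $d=o(n/\log n)$, with error at most $(2+o(1))\sqrt{\mu\log d}$. We determine the error asymptotically for every graph. If $d\to\infty$ and $d=o(n/\log n)$, then with high probability the largest deviation in either direction is $(1+o(1))\sqrt{2\mu\Lambda(G)}$, where $\Lambda(G)$ is an explicit function of the codegrees of $G$. We also prove asymptotically optimal upper and lower bounds that hold with no upper bound on $d$.
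\end{abstract}

\section{Introduction}

Write $m(H,k)$ for the number of vertices of degree $k$ in a graph $H$. If $H$ is a spanning subgraph of a $d$-regular graph $G$ on $n$ vertices, then the numbers $m(H,0),\dots,m(H,d)$ have average $\mu=n/(d+1)$. We measure how far they are from being equal by
\[
D^+(H)=\max_{0\le k\le d} m(H,k)-\mu \qquad\text{and}\qquad D^-(H)=\mu-\min_{0\le k\le d} m(H,k).
\]
Alon and Wei \cite{AW} conjectured that $H$ can always be chosen so that both quantities are at most $2$; see \cite{CTW,MX} for partial results. They also conjectured that both can be made $o(\mu)$ when $d=o(n)$, which was proved by Montgomery, Pokrovskiy and Sudakov \cite{MPS}.

The proof in \cite{MPS}, like much of the earlier work, starts from a construction of Frieze, Gould, Karo\'nski and Pfender \cite{FGKP}. The vertices of $G$ receive independent uniform weights $x(v)\in[0,1]$, and the \emph{irregular random subgraph} $H=H(G)$ consists of the edges $uv$ with $x(u)+x(v)\ge1$. The degree of $u$ in $H$ is determined by the rank of $1-x(u)$ among the weights of its neighbors, so it is uniform on $\{0,\dots,d\}$ and $\EE[m(H,k)]=\mu$. That $D^\pm(H)=o(\mu)$ with high probability was shown for $d=o((n/\log n)^{1/4})$ in \cite{FGKP}, for $d=o((n/\log n)^{1/3})$ in \cite{AW}, and for $d=o(n/(\log n)^{12})$ by Fox, Luo and Pham \cite{FLP}. The last authors conjectured that $d=o(n/\log n)$ suffices. Hou, Hu and Wang recently confirmed this in the following quantitative form.

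\begin{theorem}[\cite{HHW}]\label{thm:HHW}
If $d\to\infty$ and $d=o(n/\log n)$, then $D^\pm(H)\le(2+o(1))\sqrt{\mu\log d}$ with high probability. There are graphs for which the constant $2$ cannot be lowered.
\end{theorem}

The examples in \cite{HHW} are small modifications of disjoint unions of cliques. In this paper, we find the asymptotic value of $D^\pm(H)$ for \emph{every} graph in this range. It is governed by the pairs of vertices with nearly the same neighborhood. Let $d(u,v)=|N(u)\cap N(v)|$ be the codegree in $G$, so that $d(u,u)=d$, and define
\[
B(u,s)=\{v: d(u,v)\ge d-s\},\qquad \tau(s)=\frac1{nd}\sum_{u}|B(u,s)|,
\]
\[
\Lambda(G)=\max_{1\le s\le\sqrt d}\,(1+\tau(s))\log(d/s).
\]

\begin{theorem}\label{thm:main}
Let $G$ be a $d$-regular graph on $n$ vertices, where $d\to\infty$ and $d=o(n/\log n)$. With high probability, the irregular random subgraph $H=H(G)$ satisfies
\[
D^+(H)=(1+o(1))\sqrt{2\mu\Lambda(G)}\qquad\text{and}\qquad D^-(H)=(1+o(1))\sqrt{2\mu\Lambda(G)}.
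\]
\end{theorem}

Since $\sum_v d(u,v)=d^2$, we have $|B(u,s)|\le d^2/(d-s)$, and therefore
\[
\log d\le\Lambda(G)\le(2+o(1))\log d.
\]
So Theorem~\ref{thm:main} contains the bound of Theorem~\ref{thm:HHW}, and it shows that no regular graph does better than $(\sqrt2-o(1))\sqrt{\mu\log d}$. The constant is $\sqrt2$ whenever $\tau(\sqrt d)=o(1)$. Every constant between $\sqrt2$ and $2$ occurs, as one sees by adding disjoint copies of $K_{d+1}$ to such a graph. The maximum over $s$ is needed. For instance, let $0<\beta<1/2$, and let each component of $G$ be the complement of an $s$-regular graph with codegrees at most $s/2$, where $s=d^{\beta+o(1)}$. Then $\Lambda(G)=(2-2\beta+o(1))\log d$. The hypothesis $d\to\infty$ is also needed: for $d=1$ the count $m(H,1)$ is twice a binomial variable, and $D^\pm(H)$ is not concentrated.

For larger $d$ the relevant tails are no longer Gaussian. For $t\ge-1$, let
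\[
I_0(t)=(1+t)\log(1+t)-t,\qquad I_1(t)=(1+t)\log(1+t)-(2+t)\log(1+t/2).
\]
These are the rate functions of the Poisson and geometric distributions with mean $1$. For $i\in\{0,1\}$, let $t_i^+$ be the largest $t\ge0$ with $\mu I_i(t)\le\log d$, and let $t_i^-$ be the largest $t\in[0,1]$ with $\mu I_i(-t)\le\log d$.

\begin{theorem}\label{thm:all}
Let $G$ be any $d$-regular graph on $n$ vertices, where $d\to\infty$. For either choice of sign, with high probability,
\[
(1-o(1))\,t_0^\pm\mu\le D^\pm(H)\le(1+o(1))\,t_1^\pm\mu .
\]
Both bounds are attained. Namely, with high probability,
\begin{enumerate}
\item[(a)] $D^\pm(H)=(1+o(1))t_1^\pm\mu$ if $G$ is a disjoint union of cliques, and
\item[(b)] $D^\pm(H)=(1+o(1))t_0^\pm\mu$ if $d(u,v)\le(1-\gamma)d$ for all $u\ne v$, where $\gamma>0$ is fixed.
\end{enumerate}
\end{theorem}

For example, if $\mu=o(\log d)$, then the largest degree class has size between $(1-o(1))\frac{\log d}{\log(\log d/\mu)}$ and $(1+o(1))\log_2d$. The same proof locates the point at which degrees start to be missing.

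\begin{theorem}\label{thm:missing}
Fix $\eps>0$ and let $d\to\infty$. If $\mu\ge(1+\eps)\log_2 d$, then with high probability all of $0,\dots,d$ occur as degrees in $H$. If $\mu\le(1-\eps)\log d$, then with high probability one of them does not. The sharp threshold is $\mu=\log_2d$ for the graphs in Theorem~\ref{thm:all}(a), and $\mu=\log d$ for those in Theorem~\ref{thm:all}(b).
\end{theorem}

For $d=\Omega(n/\log n)$ we thus obtain the best bounds that depend only on $n$ and $d$. We do not obtain a formula for each individual graph in that range.

As in \cite{FLP}, we use a vertex exposure martingale, but we expose the vertices in decreasing order of $|x(v)-1/2|$. For a clique, this order gives the standard description of a random threshold graph \cite{DHJ}, which is also behind the examples in \cite{HHW}. For a general graph, it turns $m(H,k)$ into a birth and death process with bounded jumps, whose quadratic variation can be read off from the codegrees. To handle the last few vertices in the order, we use conditioning and Finner's inequality as in \cite{HHW}. The martingale is constructed in Section~\ref{sec:martingale}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:all} and~\ref{thm:missing} in Section~\ref{sec:dense}.

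\section{A birth and death martingale}\label{sec:martingale}

Throughout, asymptotics are as $d\to\infty$ along an arbitrary sequence of graphs, and logarithms are natural. We write $\kappa=\log d$, $X_k=m(H,k)$ and $N_+(u)=N(u)\cup\{u\}$. Replacing every weight $x(v)$ by $1-x(v)$ exchanges the degrees $k$ and $d-k$, and all our constructions respect this symmetry.

Say that $y$ is \emph{close to} $y_0$ if $|y-y_0|\le\kappa\sqrt{\max(y_0,\kappa^2)}$. A vertex is \emph{typical} if, for every interval $J\subseteq[0,1]$, the number of its neighbors with weight in $J$ is close to $d|J|$. A vertex $u$ is \emph{good} if all vertices of $N_+(u)$ are typical. Applying the Chernoff bound to the intervals with endpoints in $\frac1d\mathbb Z$, and approximating other intervals by these, gives
\begin{equation}\label{eq:good}
\PP[u\text{ is not good}]\le e^{-\Omega(\kappa^2)}.
\end{equation}

Call $v$ \emph{high} if $x(v)>1/2$ and \emph{low} otherwise; this is the \emph{type} of $v$. Let $p(v)=|2x(v)-1|$, which is uniform on $[0,1]$ and independent of the type. List the vertices as $w_1,\dots,w_n$ so that $p_j=p(w_j)$ is decreasing, and put $q_j=(1-p_j)/2$. An edge of $G$ lies in $H$ exactly when its earlier endpoint is high.

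Let $\cF_j$ be generated by the sequence $(p_1,\dots,p_n)$ together with $w_1,\dots,w_j$ and their types. Step $j$ \emph{exposes} $w_j$, and the vertices \emph{unexposed at step $j$} are $w_j,\dots,w_n$. Given $\cF_{j-1}$, the vertex $w_j$ is uniform among these and its type is a fair coin. Let $h_j(u)$ and $\ell_j(u)$ be the numbers of high and low neighbors of $u$ among $w_1,\dots,w_{j-1}$, and let $r_j(u)=d-h_j(u)-\ell_j(u)$.

The degree of $u$ in $H$ is determined once $u$ is exposed. If $u$ is unexposed at step $j$, then given $\cF_{j-1}$ its degree is uniform on the $r_j(u)+1$ integers of
\begin{equation}\label{eq:interval}
[h_j(u),\,d-\ell_j(u)].
\end{equation}
Indeed, the order and types of $u$ and its unexposed neighbors are distributed as in the original model for a vertex of degree $r_j(u)$. Exposing a high neighbor of $u$ \emph{removes} the left endpoint of \eqref{eq:interval}, and exposing a low neighbor removes the right endpoint.

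Let $p_*=\kappa^5/d$. Call $v$ \emph{early} if $p(v)\ge p_*$ and \emph{late} otherwise. The number $T$ of early vertices is $\cF_0$-measurable. A vertex $z$ is \emph{balanced at step $j$} if $h_j(z)$, $\ell_j(z)$ and $r_j(z)$ are close to $dq_j$, $dq_j$ and $dp_j$, respectively. For $j\le T$ this implies
\begin{equation}\label{eq:r}
|r_j(z)-dp_j|\le dp_j/\kappa.
\end{equation}
A vertex $u$ is \emph{active at step $j$} if $j\le T$, $u$ is unexposed, and all vertices of $N_+(u)$ are balanced at step $j$. This event is $\cF_{j-1}$-measurable. A good vertex is active at every step $j\le T$ at which it is unexposed.

For $u$ active at step $j$, write $r=r_j(u)$ and define
\begin{align*}
b_{j,k}(u)&=\II(w_j=u,\ \deg_Hu=k),\\
\rho_{j,k}(u)&=\frac1r\,\II(w_j\in N(u),\text{ and exposing $w_j$ removes $k$ from \eqref{eq:interval}}),\\
e_{j,k}(u)&=\II(h_j(u)\le k\le d-\ell_j(u))\left(\frac{\II(w_j\in N(u))}{r(r+1)}-\frac{\II(w_j=u)}{r+1}\right).
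\end{align*}
If $u$ is not active, all three are zero. We think of $b$ as a birth and of $\rho$ as a death. For given $u$ and $k$, at most one $j$ has $\rho_{j,k}(u)\neq0$. Let $M_{j,k}(u)=\PP[\deg_Hu=k\mid\cF_j]$. By \eqref{eq:interval}, an active vertex satisfies
\begin{equation}\label{eq:increment}
M_{j,k}(u)-M_{j-1,k}(u)=b_{j,k}(u)-\rho_{j,k}(u)+e_{j,k}(u).
\end{equation}
The vertex $w_j$ is $r$ times as likely to lie in $N(u)$ as to equal $u$. Hence $e_{j,k}(u)$ has conditional mean zero given $\cF_{j-1}$, and so does $b_{j,k}(u)-\rho_{j,k}(u)$. Put
\[
b_{j,k}=\sum_ub_{j,k}(u),\quad \rho_{j,k}=\sum_u\rho_{j,k}(u),\quad Y_{j,k}=b_{j,k}-\rho_{j,k},\quad S_k=\sum_jY_{j,k},\quad R_k=\sum_j\rho_{j,k}.
\]
If some vertex of $N_+(w_j)$ is active at step $j$, then $w_j$ is balanced. So \eqref{eq:r} gives
\begin{equation}\label{eq:jumps}
\sum_kb_{j,k}\le1,\qquad \sum_k\rho_{j,k}\le\bar a:=\frac{\kappa+1}{\kappa-1},\qquad \sum_u|e_{j,k}(u)|=O\Big(\frac1{dp_j}\Big).
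\end{equation}

Our first lemma replaces $X_k$ by the martingale $S_k$ and bounds the total size of the deaths.

\begin{lemma}\label{lem:reduction}
Let $c_k(u)\in[0,2]$ be deterministic numbers. With high probability, for all $k$,
\begin{enumerate}
\item[(a)] $X_k-\mu=S_k+o(\sqrt{\mu\kappa})$, and
\item[(b)] $\sum_{j,u}c_k(u)\rho_{j,k}(u)\le\frac1{d+1}\sum_uc_k(u)+\sqrt\mu/\kappa$.
\end{enumerate}
In particular, with high probability $R_k\le\nu:=\mu+\sqrt\mu/\kappa$ for all $k$.
\end{lemma}

Our second lemma is a tail bound for $S_k$. For $a>0$ and $t\ge-1$, let
\[
I_a(t)=(1+t)\log(1+t)-\frac{1+a+at}{a}\log\frac{1+a+at}{1+a}.
\]
This agrees with the earlier definition of $I_1$, and for all $a\ge0$ we have
\begin{equation}\label{eq:second}
I_a(0)=I_a'(0)=0,\qquad I_a''(t)=\frac1{(1+t)(1+a+at)}.
\end{equation}
Call step $j$ \emph{$a$-safe for $k$} if, given $\cF_{j-1}$, every possible outcome of the step has $\rho_{j,k}\le a$. By \eqref{eq:jumps}, every step is $\bar a$-safe.

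\begin{lemma}\label{lem:tail}
Let $a>0$, and let $\mathcal E$ be the event that $R_k\le\nu$ and all steps are $a$-safe for $k$. Then $\PP[\mathcal E,\ S_k\ge t\nu]\le e^{-\nu I_a(t)}$ for $t>0$, and $\PP[\mathcal E,\ S_k\le t\nu]\le e^{-\nu I_a(t)}$ for $-1<t<0$.
\end{lemma}

\begin{proof}
Let $\theta=t/(1+a+at)$, which lies in $(-1,1/a)$ and has the sign of $t$. For $b\in\{0,1\}$ and $0\le\rho\le a$, concavity of the logarithm gives
\[
1+\theta(b-\rho)\ge(1+\theta b)(1-\theta\rho)\ge(1+\theta)^b(1-a\theta)^{\rho/a}>0.
\]
Safety of step $j$ is $\cF_{j-1}$-measurable. So the product $Z$ of $1+\theta Y_{j,k}$ over the safe steps is positive and has mean $1$. Since $(1+\theta)(1-a\theta)^{1/a}\le1$, on the event in question we have
\[
Z\ge(1+\theta)^{S_k}\big((1+\theta)(1-a\theta)^{1/a}\big)^{R_k}\ge(1+\theta)^{(1+t)\nu}(1-a\theta)^{\nu/a}=e^{\nu I_a(t)}.
\]
Markov's inequality completes the proof.
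\end{proof}

It remains to prove Lemma~\ref{lem:reduction}. We first deal with the late vertices. Let $J_k(u)$ be the set of $y\in[0,1]$ such that exactly $k$ neighbors $z$ of $u$ have $1-x(z)\le y$. This is a spacing of $d$ uniform points, and $\deg_Hu=k$ exactly when $x(u)\in J_k(u)$. The set $J_k(u)\cap[0,1/2)$ depends only on the high vertices and their weights.

\begin{claim}\label{claim:late}
Let $L_k$ be the number of late vertices of degree $k$. With high probability, for all $k$, both $L_k$ and $\EE[L_k\mid\cF_T]$ are within $O(\sqrt\mu\log\kappa)$ of $\EE[L_k]$.
\end{claim}

\begin{proof}
By symmetry, it suffices to prove this with $L_k$ counting only low vertices. Let $J_*=((1-p_*)/2,1/2)$ and
\[
\xi_k(u)=2(d+1)\,|J_k(u)\cap J_*|\cdot\II(u\text{ is low}).
\]
Given the high vertices and their weights, $L_k$ is a sum of independent Bernoulli variables with means $\xi_k(u)/(d+1)$. The law of $\xi_k=\xi_k(u)$ does not depend on $u$, so $\EE[L_k]=\mu\EE[\xi_k]$.

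Finner's inequality \cite{Finner} states that if $f_u\ge0$ are functions of independent random variables, and each variable is used by at most $r$ of the functions, then $\EE[\prod_u f_u]\le\prod_u\EE[f_u^r]^{1/r}$. As $\xi_k(u)$ depends only on the weights in $N_+(u)$, we may take $r=d+1$. With $\theta=e^\lambda-1$, we get
\[
\EE[e^{\lambda L_k}]\le\EE\Big[\prod_ue^{\theta\xi_k(u)/(d+1)}\Big]\le\EE[e^{\theta\xi_k}]^\mu.
\]
Let $\phi(z)=1+ze^{z/10}$ and $g_k=\EE[\xi_k\phi(\xi_k)]$. Using $e^z\le1+z+z^2e^{|z|}$, we obtain
\[
\log\EE[e^{\lambda(L_k-\EE L_k)}]\le2\mu\lambda^2g_k\qquad\text{for }|\lambda|\le1/20.
\]

Since $\PP[|J_k(u)|>z]=(1-z)^d$, we have $g_k=O(1)$. For fixed $y\in[0,1]$, let $\eta(y)$ be $2(d+1)$ times the length of the spacing containing $y$. That length exceeds $z$ with probability at most $2(1-z/2)^d$, so $\PP[\eta(y)>z]\le2e^{-z/5}$. Hence
\[
\sum_kg_k\le2(d+1)\int_{J_*}\EE[\phi(\eta(y))]\,dy=O(\kappa^5).
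\]
Taking $\lambda=1/(20\sqrt\mu)$, we conclude that
\[
\sum_k\EE\big[\cosh(\lambda(L_k-\EE L_k))-1\big]=O(\kappa^5).
\]
By Jensen's inequality, the same holds with $\EE[L_k\mid\cF_T]$ in place of $L_k$. By Markov's inequality, with high probability all these hyperbolic cosines are at most $\kappa^6$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We have $M_{0,k}(u)=1/(d+1)$. Summing \eqref{eq:increment} gives
\begin{equation}\label{eq:decomp}
\sum_uc_k(u)\Big(M_{T,k}(u)-\frac1{d+1}\Big)=\sum_{j,u}c_k(u)\big(b_{j,k}(u)-\rho_{j,k}(u)\big)+E_k+E_k'.
\end{equation}
Here $E_k=\sum_{j,u}c_k(u)e_{j,k}(u)$, and $E_k'$ is the sum of $c_k(u)(M_{j,k}(u)-M_{j-1,k}(u))$ over all $j\le T$ and all $u$ not active at step $j$. Both are sums of martingale differences.

The $\cF_0$-measurable variable $\sum_{j\le T}(dp_j)^{-2}$ has mean at most $n/(d^2p_*)\le2\mu/\kappa^5$, so with high probability it is at most $\mu/\kappa^4$. When this holds, \eqref{eq:jumps} and the Azuma--Hoeffding inequality give $\PP[|E_k|>\sqrt\mu/(2\kappa)\mid\cF_0]\le e^{-\Omega(\kappa^2)}$.

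A vertex $u$ contributes to the $j$th increment of $E_k'$ only if it is unexposed, lies in $N_+(w_j)$, and is not active. Such a vertex is not good. If $W$ is the number of vertices that are not good, then the squared increments of $E_k'$ sum to at most $4(d+1)^2W$. So \eqref{eq:good} gives $\EE[\sum_k(E_k')^2]\le\mu e^{-\Omega(\kappa^2)}$.

Thus, with high probability, $|E_k|+|E_k'|\le\sqrt\mu/\kappa$ for all $k$. Part (b) follows from \eqref{eq:decomp}, since $M_{T,k}(u)\ge\sum_jb_{j,k}(u)$. For (a), take $c_k(u)=1$, note that $\sum_uM_{T,k}(u)=X_k-L_k+\EE[L_k\mid\cF_T]$, and apply Claim~\ref{claim:late}.
\end{proof}

\section{The maximum deviation via quadratic variation}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}, so we assume that $\mu/\kappa\to\infty$. By \eqref{eq:second}, $I_{\bar a}(t)=(1+o(1))t^2/4$ when $t=o(1)$. Lemmas~\ref{lem:reduction} and~\ref{lem:tail} then show that with high probability $S_k=O(\sqrt{\mu\kappa})$ for all $k$. Since $\sum_jb_{j,k}=S_k+R_k$, with high probability we have, for all $k$,
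\begin{equation}\label{eq:apriori}
X_k=(1+o(1))\mu,\qquad \sum_jb_{j,k}\le(1+o(1))\mu,\qquad\sum_j|Y_{j,k}|\le(2+o(1))\mu.
\end{equation}

Let $Q_k=\sum_jY_{j,k}^2$. The next two lemmas express that $Q_k$ is about $(1+\tau(d/k))\mu$.

\begin{lemma}\label{lem:Qupper}
Fix $0<\delta<1/2$ and let $s_k=d^{1+\delta}/k$. With high probability, $Q_k\le(1+\tau(s_k)+o(1))\mu$ for all $k$ with $d^{1/2+\delta}\le k\le d/2$.
\end{lemma}

\begin{lemma}\label{lem:Qlower}
Let $1\le s\le\sqrt d$ and $K=\lfloor d/(s\kappa)\rfloor$. With high probability, $Q_k\ge(1+\tau(s)-o(1))\mu$ for all $0\le k<K$.
\end{lemma}

We also need to know that the largest of the $S_k$ is as large as it would be for independent Gaussians. This follows from the bound on the $\ell_1$-norm of the jumps, by the following general lemma.

\begin{lemma}\label{lem:max}
Let $K\to\infty$ and $\sigma^2/\log K\to\infty$. Let $Y_1,\dots,Y_n$ be any martingale difference sequence in $\mathbb R^K$ with $\|Y_j\|_1\le3$. Suppose that with high probability every coordinate $k$ satisfies $\sum_jY_{j,k}^2\ge\sigma^2$ and $\sum_j|Y_{j,k}|\le3\sigma^2$. Then with high probability
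\[
\max_k\sum_jY_{j,k}\ge(1-o(1))\,\sigma\sqrt{2\log K}.
\]
\end{lemma}

We first deduce the theorem from these three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Lambda=\Lambda(G)\ge\kappa$. By Lemma~\ref{lem:reduction}(a), it suffices to estimate $\max_kS_k$ and $\max_k(-S_k)$.

For the lower bound, let $s$ attain the maximum in the definition of $\Lambda$, and take $K$ as in Lemma~\ref{lem:Qlower}. Then $\log K=(1-o(1))\log(d/s)$. By \eqref{eq:jumps}, \eqref{eq:apriori} and Lemma~\ref{lem:Qlower}, we may apply Lemma~\ref{lem:max} to $(Y_{j,k})_{0\le k<K}$ and to its negative, with $\sigma^2=(1+\tau(s)-o(1))\mu$. So with high probability both maxima are at least $(1-o(1))\sqrt{2\mu\Lambda}$.

For the upper bound, fix a small $\delta>0$ and let $y=\sqrt{2(1+8\delta)\mu\Lambda}=o(\mu)$. By symmetry it suffices to consider $k\le d/2$. Lemma~\ref{lem:tail} with $a=\bar a$ gives
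\[
\PP[|S_k|\ge y,\ R_k\le\nu]\le2\exp\Big(-(1-o(1))\frac{y^2}{4\mu}\Big)\le d^{-1/2-3\delta}.
\]
This allows a union bound over $k<d^{1/2+\delta}$.

For larger $k$, let $\sigma_k^2=(1+\tau(s_k)+o(1))\mu$ be the bound in Lemma~\ref{lem:Qupper}, and let $\lambda=\pm y/\sigma_k^2=o(1)$. The product $\prod_j(1+\lambda Y_{j,k})$ is positive and has mean $1$, and its logarithm is $\lambda S_k-(1+o(1))\lambda^2Q_k/2$. Also $1\le s_k\le\sqrt d$, so
\[
\frac{\Lambda}{1+\tau(s_k)}\ge\log(d/s_k)=\log k-\delta\kappa\ge\kappa/2.
\]
By Markov's inequality,
\[
\PP[|S_k|\ge y,\ Q_k\le\sigma_k^2]\le2\exp\big(-(1+8\delta-o(1))\log(d/s_k)\big)\le\frac{d^{-2\delta}}k.
\]
These bounds sum to $o(1)$. Hence $\max_k|S_k|<y$ with high probability, and $\delta$ was arbitrary.
\end{proof}

\subsection{The upper bound on the quadratic variation}

Fix $k$ with $d^{1/2+\delta}\le k\le d/2$, and let $s=s_k$. The main task is to show that pairs with different neighborhoods contribute little to $\sum_j\rho_{j,k}^2$. Define
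\[
F_k=\sum_j\sum_u\sum_{v\notin B(u,s)}\rho_{j,k}(u)\rho_{j,k}(v).
\]

\begin{claim}\label{claim:far}
For every fixed $\eps>0$, we have $\PP[F_k\ge\eps\mu]\le d^{-2}$ for large $d$, uniformly in $k$.
\end{claim}

\begin{proof}
By a \emph{path} we mean a triple $\pi=(u,z,v)$ with $u,v\in N(z)$ and $v\notin B(u,s)$. There are at most $nd^2$ paths. Give $\pi$ the mass $f(\pi)=\rho_{j,k}(u)\rho_{j,k}(v)$, where $j$ is the step that exposes $z$. Then $F_k=\sum_\pi f(\pi)$. Put $V(\pi)=N_+(u)\cup N_+(v)$.

Let $m=\lceil6/\delta\rceil$. For paths $\pi_i=(u_i,z_i,v_i)$ with $1\le i\le m$, let $U_i=\bigcup_{i'\ne i}V(\pi_{i'})$. Call the tuple \emph{spread} if, for every $i$, the set $U_i$ avoids $u_i,z_i,v_i$ and contains at most half of each of $N(u_i)\setminus N(v_i)$ and $N(v_i)$. This property does not depend on the weights. Let $\Sigma$ be the sum of $\prod_if(\pi_i)$ over all spread tuples. We show that $\Sigma$ is large whenever $F_k$ is, and that $\EE[\Sigma]$ is small.

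Fix the weights. Let $y$ be any vertex, and let $u$ be the $i$th last neighbor of $y$ in the exposure order. If $\rho_{j,k}(u)\ne0$, then $u$ is unexposed at step $j$ and both $u$ and $y$ are balanced. So $r_j(u)\ge r_j(y)/2\ge i/2$. Hence
\[
\sum_{u\in N_+(y)}\sum_j\rho_{j,k}(u)\le1+\sum_{i\le d}\frac2i=O(\kappa).
\]
Since $\rho_{j,k}\le2$, the paths with $y\in V(\pi)$ have total mass $O(\kappa)$.

Now suppose that $F_k\ge\eps\mu$, and sample $m$ paths independently with probabilities $f(\pi)/F_k$. Given $\pi_i$, each vertex lies in $U_i$ with probability $O(\kappa/\mu)=o(1)$. By Markov's inequality, the tuple is spread with probability $1-o(1)$. Thus
\begin{equation}\label{eq:spread}
F_k\ge\eps\mu\quad\text{implies}\quad\Sigma\ge(\eps\mu)^m/2.
\end{equation}

Next fix a spread tuple and let the weights be random. If $f(\pi_i)\ne0$, then $f(\pi_i)\le2(dp(z_i))^{-2}$ and the following conditions hold.
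\begin{enumerate}
\item[(i)] $p(u_i)<p(z_i)$ and $p(v_i)<p(z_i)$.
\item[(ii)] Each of $u_i,v_i$ has exactly $k-\II(z_i\text{ is low})$ neighbors of weight greater than $x(z_i)$.
\item[(iii)] $1-x(z_i)=k/d+O(\kappa\sqrt k/d)$.
\end{enumerate}
Condition (iii) holds because $u_i$ is balanced when $z_i$ is exposed. Indeed, if $z_i$ is high, then $k$ is close to $d(1-x(z_i))$. If $z_i$ is low, then $d-k$ is close to $dx(z_i)$, which also forces $k\ge d/3$.

Obtain $A_i$ from $N(u_i)\setminus N(v_i)$, and $A_i'$ from $N(v_i)$, by deleting $U_i\cup\{u_i,z_i,v_i\}$. Then $|A_i|\ge s/3$ and $|A_i'|\ge d/3$. These $2m$ sets are disjoint, and $A_i\cup A_i'$ avoids $V(\pi_{i'})$ for $i'\ne i$. Condition on all weights outside these sets, and suppose that (iii) holds for every $i$. The events (ii) for different $i$ are now independent.

For $v_i$, condition (ii) prescribes the number of vertices of $A_i'$ with weight above $x(z_i)$. Given the weights in $A_i'$, the condition for $u_i$ prescribes the corresponding number in $A_i$. A binomial variable of variance $\sigma^2$ takes any given value with probability $O(1/\sigma)$, and $x(z_i)(1-x(z_i))=\Theta(k/d)$. So (ii) has conditional probability
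\[
O\big(k^{-1/2}(sk/d)^{-1/2}\big)=O(k^{-1/2}d^{-\delta/2}).
\]
The $3m$ vertices $u_i,z_i,v_i$ are distinct. Given $x(z_i)$, condition (i) has probability $p(z_i)^2$, and condition (iii) has probability $O(\kappa\sqrt k/d)$. Altogether,
\[
\EE\Big[\prod_if(\pi_i)\Big]\le\big(O(\kappa d^{-3-\delta/2})\big)^m,\qquad\text{so}\qquad\EE[\Sigma]\le\big(O(\mu\kappa d^{-\delta/2})\big)^m.
\]
By \eqref{eq:spread} and Markov's inequality, $\PP[F_k\ge\eps\mu]=O(\kappa^md^{-3})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Qupper}]
We have $Q_k\le\sum_jb_{j,k}+\sum_j\rho_{j,k}^2$. By \eqref{eq:apriori} and Claim~\ref{claim:far}, it suffices to show that with high probability, for all $k$ in the given range,
\begin{equation}\label{eq:near}
\sum_j\sum_u\rho_{j,k}(u)\sum_{v\in B(u,s_k)}\rho_{j,k}(v)\le(\tau(s_k)+o(1))\mu.
\end{equation}
Call $u$ \emph{exceptional} if, for some $s\le\sqrt d$ and some $p\in[p_*,1]$, more than $|B(u,s)|p+dp/\kappa$ vertices $v\in B(u,s)$ have $p(v)\le p$. Since $|B(u,s)|\le2d$, the Chernoff bound and a union bound over integers $s$ and $p\in\frac1d\mathbb Z$ show that this has probability $e^{-\Omega(\kappa^2)}$. So with high probability there are $o(\mu)$ exceptional vertices. Each contributes at most $2$ to the left side of \eqref{eq:near}.

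For any other $u$, the inner sum is at most $c_k(u)+o(1)$ by \eqref{eq:r}, where $c_k(u)=|B(u,s_k)|/d$. Since $\sum_uc_k(u)=n\tau(s_k)$, Lemma~\ref{lem:reduction}(b) and the bound $R_k\le\nu$ give \eqref{eq:near}.
\end{proof}

\subsection{The lower bound on the quadratic variation}

\begin{proof}[Proof of Lemma~\ref{lem:Qlower}]
Let $k<K\le d/\kappa$. An active vertex has $d-\ell_j(u)\ge d/3>k$. So $b_{j,k}\ne0$ only if $w_j$ is low, and $\rho_{j,k}\ne0$ only if $w_j$ is high. Therefore
\[
Q_k=\sum_jb_{j,k}+\sum_j\rho_{j,k}^2.
\]
A late vertex is joined in $H$ to all its early high neighbors. Hence every good vertex of degree $k$ is early, and it is counted in the first sum. By \eqref{eq:good} and \eqref{eq:apriori}, with high probability the first sum is at least $(1-o(1))\mu$ for all $k<K$.

Call an ordered pair $(u,v)$ with $v\in B(u,s)$ \emph{linked} if $u$ and $v$ are good, $p(u),p(v)<1-4/\kappa$, and the $K$ heaviest vertices of $N(u)\cup N(v)$ are all common neighbors. A given pair fails to be linked with probability at most $2sK/d+O(1/\kappa)=O(1/\kappa)$. By Markov's inequality, with high probability there are $(\tau(s)-o(1))nd$ linked pairs.

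For a linked pair, the $K$ heaviest neighbors have weight at least $1-2/\kappa$, as $u$ is typical. So they are high, early, and exposed before $u$ and $v$. The step $j$ that exposes the $(k+1)$th heaviest has $h_j(u)=h_j(v)=k$, whence $\rho_{j,k}(u)\rho_{j,k}(v)\ge d^{-2}$. Summing over linked pairs gives $\sum_j\rho_{j,k}^2\ge(\tau(s)-o(1))\mu$ for all $k<K$ at once.
\end{proof}

\subsection{The maximum of many martingales}

We apply a truncated second moment argument to product martingales of the kind used by McLeish \cite{McLeish}.

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Replace $Y_{j,k}$ by $0$ once $\sum_{i<j}|Y_{i,k}|>3\sigma^2$. With high probability this changes nothing, so we may assume that always $\sum_j|Y_{j,k}|\le4\sigma^2$ and $\sum_jY_{j,k}^2\le12\sigma^2$.

Fix $0<\alpha<\beta<1$ and $\zeta$ with $\beta(2-\beta)<\zeta<1$. Let $\lambda=\sqrt{2\log K}/\sigma=o(1)$. Stop coordinate $k$ as soon as $\sum_{i\le j}Y_{i,k}^2\ge\sigma^2$ or $\prod_{i\le j}(1+\beta\lambda Y_{i,k})>K^\zeta$. Denote the stopped increments by $Y_{j,k}'$, their sum by $S_k'$, and the sum of their squares by $Q_k'$. Then $Q_k'\le\sigma^2+9$. For $y\in[0,1]$, the product $Z_k(y)=\prod_j(1+y\lambda Y'_{j,k})$ has mean $1$, and
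\begin{equation}\label{eq:logZ}
\log Z_k(y)=y\lambda S_k'-y^2\lambda^2Q_k'/2+o(\log K).
\end{equation}
By Markov's inequality, with high probability
\begin{equation}\label{eq:markov}
\sum_kZ_k(1)\le K\log K\qquad\text{and}\qquad\sum_kZ_k(\alpha)\le K\log K.
\end{equation}
If $Z_k(\beta)>K^\zeta$, then \eqref{eq:logZ} gives $\log Z_k(1)\ge(\zeta/\beta-1+\beta-o(1))\log K$. This contradicts \eqref{eq:markov}, since $\zeta/\beta-1+\beta>1$. So with high probability the second stopping rule is never used, and $Q_k'=\sigma^2+O(1)$ for all $k$.

Let $Z_{j,k}$ be the product of the first $j$ factors of $Z_k(\beta)$. If $Y'_{j,k}\ne0$, then $Z_{j-1,k}\le K^\zeta$. Since $\|Y_j\|_1\le3$ and $Z_{j-1,k}\le2Z_{j,k}$, the $j$th increment of the martingale $\sum_kZ_{j,k}$ satisfies
\[
\Big(\beta\lambda\sum_kZ_{j-1,k}Y'_{j,k}\Big)^2\le6\lambda^2K^\zeta\sum_kZ_{j,k}|Y'_{j,k}|.
\]
Moreover, $\sum_j\EE[Z_{j,k}|Y'_{j,k}|]=\EE[Z_k(\beta)\sum_j|Y'_{j,k}|]\le4\sigma^2$. So the variance of $\sum_kZ_k(\beta)$ is at most $48K^{1+\zeta}\log K=o(K^2)$, and with high probability $\sum_kZ_k(\beta)\ge K/2$.

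Suppose that all these likely events hold, but $S_k'\le\alpha\sigma\sqrt{2\log K}$ for every $k$. By \eqref{eq:logZ},
\[
Z_k(\beta)\le K^{2\alpha(\beta-\alpha)-(\beta^2-\alpha^2)+o(1)}Z_k(\alpha)=K^{-(\beta-\alpha)^2+o(1)}Z_k(\alpha).
\]
Summing over $k$ contradicts \eqref{eq:markov}. Thus with high probability some partial sum $\sum_{i\le j}Y_{i,k}$ exceeds $\alpha\sigma\sqrt{2\log K}$.

Take the first such $j$, and then the least such $k$. The remaining sum $\sum_{i>j}Y_{i,k}$ is a sum of martingale differences with second moment at most $12\sigma^2$. So it is $o(\sigma\sqrt{\log K})$ with high probability. As $\alpha<1$ was arbitrary, the lemma follows.
\end{proof}

\section{Large degrees: Poisson and geometric tails}\label{sec:dense}

In this section we prove Theorems~\ref{thm:all} and~\ref{thm:missing}. By passing to subsequences, we may assume that $\mu/\kappa\to\infty$ or $\mu=O(\kappa)$. In the first case $t_0^\pm\mu\sim\sqrt{2\mu\kappa}$ and $t_1^\pm\mu\sim2\sqrt{\mu\kappa}$. Also $\Lambda(G)\sim2\kappa$ for the graphs in (a), and $\Lambda(G)\sim\kappa$ for those in (b). So both theorems follow from Theorem~\ref{thm:main}.

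From now on, assume that $\mu=O(\kappa)$. Then $n=O(d\kappa)$, so with high probability all vertices are typical. Note that $\mu I_i(t)\le\kappa$ implies $(1+t)\mu=O(\kappa)$ for $i\in\{0,1\}$.

\subsection{Upper bounds}

We first show that for the graphs in (b) the deaths are very small. Let $k_0=\exp(\kappa^{1/3})$.

\begin{claim}\label{claim:safe}
Suppose that $d(u,v)\le(1-\gamma)d$ for all $u\neq v$. With high probability, every step is $\kappa^{-2}$-safe for every $k\in[k_0,d-k_0]$.
\end{claim}

\begin{proof}
If step $j$ is not safe for $k$, then $j\le T$, and by \eqref{eq:r} there are at least $dp_j/(2\kappa^2)$ active vertices that all have $h_j(u)=k$ or all have $\ell_j(u)=d-k$. By symmetry it suffices to rule out the first possibility for all $k\ge k_0$. In that case $k$ is close to $dq_j$, so $k/2\le dq_j\le2k$.

Fix $k\ge k_0$ and a vertex $w$, and let $j$ be the step that exposes $w$. Condition on $x(w)$, and write $p=p(w)$ and $q=(1-p)/2$. We may assume that $p\ge p_*$ and $k/2\le dq\le2k$, which has probability $O(k/d)$.

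Let $u_1,\dots,u_{64}$ be distinct vertices other than $w$. Partition the remaining vertices other than $w$ into classes according to their adjacencies to $u_1,\dots,u_{64}$. Call a class \emph{large} if it has at least $2^{-65}\gamma d$ vertices. By the codegree assumption, any two of the $u_i$ are distinguished by a large class. So the $0/1$ adjacency matrix between the $u_i$ and the large classes has $64$ distinct rows, and therefore has rank at least $6$.

Choose six large classes with linearly independent columns, and condition on the weights outside them. The equations $h_j(u_i)=k$ then determine the number of vertices of weight greater than $1-q$ in each of the six classes. These numbers are independent binomials of variance $\Omega(k)$, so the equations hold with probability $O(k^{-3})$. Hence the probability that all $u_i$ are unexposed at step $j$ and have $h_j(u_i)=k$ is $O(p^{64}k^{-3})$.

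If there are $dp/(2\kappa^2)\ge\kappa^3/2$ unexposed vertices with $h_j(u)=k$, then there are $\Omega((dp/\kappa^2)^{64})$ such tuples. By Markov's inequality, this has conditional probability $O((n\kappa^2/d)^{64}k^{-3})=\kappa^{O(1)}k^{-3}$. Summing over $w$ and $k$ gives a failure probability of at most
\[
\sum_{k\ge k_0}n\cdot O(k/d)\cdot\kappa^{O(1)}k^{-3}=\kappa^{O(1)}/k_0=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:all}]
For a general graph take $i=1$ and $a=\bar a$. For a graph as in (b) take $i=0$ and $a=\kappa^{-2}$. In both cases \eqref{eq:second} gives $I_a(t)\ge(1-o(1))I_i(t)$ for $-1\le t\le O(\kappa)$.

Fix $\eps>0$ and a sign, and let $t=\pm(1+\eps)t_i^\pm$. If $t\le-1$ there is nothing to prove, as $D^-(H)\le\mu$. Otherwise $\mu I_i(\pm t_i^\pm)=\kappa$. Since $I_i(y)\le y^2$, this gives $t_i^\pm\mu\ge\sqrt{\mu\kappa}$, so the error in Lemma~\ref{lem:reduction}(a) is negligible. By convexity, $\nu I_a(t)\ge(1+\eps-o(1))\kappa$. Lemmas~\ref{lem:reduction} and~\ref{lem:tail} now show that, with high probability,
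\[
\pm(X_k-\mu)\le(1+\eps+o(1))t_i^\pm\mu
\]
for every $k$ for which all steps are $a$-safe. For $i=1$ this covers all $k$.

For $i=0$, Claim~\ref{claim:safe} leaves only $O(k_0)$ values of $k$. To these we apply Lemma~\ref{lem:tail} with $\bar a$. Since $I_{\bar a}(y)=\Omega(\min(y^2,|y|))$ and $S_k\ge-R_k$, we get
\[
\PP[|S_k|>\sqrt\mu\,\kappa^{2/5},\ R_k\le\nu]\le\exp(-\Omega(\kappa^{2/5}))=o(1/k_0).
\]
So with high probability these values of $k$ all have $|X_k-\mu|=o(\sqrt{\mu\kappa})$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:lower}
Fix $\eps>0$. Let $i=0$, or let $i=1$ and $G$ be a disjoint union of cliques. Suppose that $t\ge-1$ satisfies $\mu I_i(t)\le(1-\eps)\kappa$. Then with high probability some $k$ has $X_k\ge(1+t)\mu$ if $t\ge0$, and some $k$ has $X_k\le(1+t)\mu$ if $t<0$.
\end{lemma}

\begin{proof}
Let $K=\lfloor d/4\rfloor$. Let $y=O(\kappa)$ be $(1+t)\mu$, rounded up if $t\ge0$ and down if $t<0$. Call $k$ \emph{successful} if $X_k\ge y$ in the first case, or $X_k\le y$ in the second.

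First let $i=0$. Condition on the high vertices and their weights. With high probability there are $(1/2+o(1))n$ low vertices, and every vertex satisfies the typicality condition for all intervals in $(1/2,1]$. Assume this. Every high vertex then has degree greater than $K$. The degrees of the low vertices are independent, and a low vertex $u$ has degree $k<K$ with probability
\[
\pi_{u,k}=2|J_k(u)|\le4\kappa^2/d,\qquad\text{where}\qquad\sum_{k<K}\pi_{u,k}=\frac12+o(1).
\]
So the conditional means $\mu_k=\sum_u\pi_{u,k}$ for $k<K$ lie in $[0,5\kappa^2\mu]$ and have average $\bar\mu=(1+o(1))\mu$. It follows that $d^{1-o(1)}$ of them are at least $(1-1/\kappa)\bar\mu$, and $d^{1-o(1)}$ of them are at most $(1+1/\kappa)\bar\mu$.

By Le Cam's inequality \cite{LeCam}, the total variation distance between $X_k$ and a Poisson variable of mean $\mu_k$ is at most $\sum_u\pi_{u,k}^2\le d^{-1+o(1)}$. By Stirling's formula, a Poisson variable of mean $(1+o(1))\mu$ equals $y$ with probability $\exp(-\mu I_0(t)+o(\kappa))\ge d^{-1+\eps-o(1)}$. Poisson tails are monotone in the mean. Hence $d^{1-o(1)}$ values of $k<K$ are each successful with probability at least $d^{-1+\eps-o(1)}$.

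When balls are placed into bins independently, with arbitrary distributions, the occupancy numbers are negatively associated \cite{DR}. In particular, the probability that none of these $k$ is successful is at most the product of the individual failure probabilities. This is at most $\exp(-d^{\eps-o(1)})$.

Now let $i=1$. We use the description of a clique from \cite{DHJ,HHW}. In each of the $\mu$ cliques, the types in order of exposure are independent fair coins, which we extend to an infinite sequence. With high probability every clique has more than $K$ high vertices. Then its vertices of degree $k<K$ are exactly the low vertices preceded by $k$ high ones. So with high probability $X_0,\dots,X_{K-1}$ agree with independent variables, each a sum of $\mu$ independent geometric variables of mean $1$. By Stirling's formula, each equals $y$ with probability
\[
\binom{y+\mu-1}{y}2^{-y-\mu}=\exp(-\mu I_1(t)+o(\kappa))\ge d^{-1+\eps-o(1)}.
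\]
With high probability, one of them does.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:all}]
By convexity, $t=\pm(1-\eps)t_i^\pm$ satisfies the hypothesis of Lemma~\ref{lem:lower}. So with high probability $D^\pm(H)\ge(1-\eps)t_i^\pm\mu$. This holds with $i=0$ for every graph, and with $i=1$ for disjoint unions of cliques. As $\eps$ was arbitrary, the proof of Theorem~\ref{thm:all} is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:missing}]
We have $I_0(-1)=1$ and $I_1(-1)=\log2$. If $\mu I_i(-1)\ge(1+\eps)\kappa$, then $t_i^-$ is bounded away from $1$. Theorem~\ref{thm:all} then gives $D^-(H)<\mu$ with high probability, so every degree occurs. This applies with $i=1$ to all graphs, and with $i=0$ to the graphs in (b).

If $\mu I_i(-1)\le(1-\eps)\kappa$, then Lemma~\ref{lem:lower} with $t=-1$ shows that with high probability some degree is missing. This applies with $i=0$ to all graphs, and with $i=1$ to the graphs in (a).
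\end{proof}

\end{document}
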